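\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ep}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\title{The Monge problem for generic Finsler metrics\\ with flat parts and corners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{small}
\noindent Abstract:\\
We study the Monge problem on a compact manifold for Finsler distances whose unit balls vary from point to point and need not be smooth or strictly convex. The unit balls are linear images of a fixed piecewise smooth convex set, for instance convex hulls of finitely many vector fields. Outside a set of metrics of infinite codimension, an optimal map exists for every absolutely continuous source and every target. Some metrics do have to be excluded.\\

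\noindent R\'esum\'e:\\
Nous \'etudions le probl\`eme de Monge sur une vari\'et\'e compacte pour des distances de Finsler dont les boules unit\'e d\'ependent du point et peuvent avoir des faces et des coins. Hors d'un ensemble de m\'etriques de codimension infinie, il existe une application optimale pour toute source absolument continue et toute cible. Certaines m\'etriques doivent \^etre exclues.
\end{small}

\bigskip

Let $\mu_0$ and $\mu_1$ be probability measures on a space $M$, and let $c$ be a cost on $M\times M$. A Borel map $F$ sending $\mu_0$ to $\mu_1$ is called optimal if no other such map gives a smaller value to
$$\int_M c(x,F(x))\,d\mu_0 .$$
Optimal maps exist when $c$ is the Euclidean distance and $\mu_0$ is absolutely continuous. Sudakov's argument \cite{Su} for this fact had a gap. Proofs were given, under various hypotheses, by Evans and Gangbo \cite{EG}, Caffarelli, Feldman and McCann \cite{CFM}, Trudinger and Wang \cite{TW}, and Ambrosio \cite{Am}.

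The theory then grew along two lines. Along the first, the space is curved and the unit balls remain smooth and strongly convex. Feldman and McCann \cite{FM} treated Riemannian manifolds, Bernard and Buffoni \cite{BB} compact Finsler manifolds, and Figalli \cite{Fi} non-compact ones. Bianchini and Cavalletti \cite{BC} extended the approach to a class of non-branching geodesic spaces.

Along the second line, the space is flat and the unit ball may have flat parts, which \cite{BB} singles out as a major difficulty. Ambrosio, Kirchheim and Pratelli \cite{AKP} solved the problem for crystalline norms, and Champion and De Pascale \cite{CP} for all norms. Kobayashi \cite{Ko} adapted the latter proof to a class of metrics for which segments are geodesics.

The first line uses that geodesics solve a smooth differential equation, and the second that straight lines are geodesics. Both facts fail when the unit balls have flat parts and depend on the point. Shortest paths can then merge, follow a common singular arc, and separate. They can also turn infinitely many corners in finite time, as in the polyhedral examples of Lokutsievskiy and Zelikin \cite{LZ}. We know of no general existence theorem for such metrics. We prove here that optimal maps exist for generic ones, in every dimension and for all marginals with $\mu_0$ absolutely continuous.

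Several ideas are borrowed. Calibrated curves, and the reduction to a statement of Fubini type, are used as in \cite{BB}. Secondary variational problems come from \cite{AP,AKP,BB}. Exchanging destinations with a nearby point of the ray is the idea of \cite{CP}, and the evolution of sets along rays is central in \cite{BC,CH}. It is classical in control theory that a submersive end-point map gives semiconcavity, see \cite{CR,FR}. Our genericity statement is modelled on the corank one theorems for singular curves of Bonnard and Kupka \cite{BK} and Chitour, Jean and Tr\'elat \cite{CJT}, and on the study of switching times by Boarotto and Sigalotti \cite{BS}.

\section{Introduction}
We state the existence theorem, the geometric result behind it, and two complements on the role of genericity.

\subsection{Optimal transport maps for generic Finsler distances}
Throughout, $M$ is a smooth compact connected manifold without boundary, of dimension $n\geq2$. Let $K\subset\R^m$ be a non-empty compact convex set, and put
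$$\varphi(h)=\max_{v\in K}h\cdot v,\qquad
\partial\varphi(h)=\{v\in K: h\cdot v=\varphi(h)\},\qquad S=\{\varphi=1\}.$$
We divide $S$ into three parts:
\begin{itemize}
\item $S_0$ is the set of points near which $\varphi$ is linear;
\item $S_1$ is the set of points $h$ near which $\varphi$ is $C^\infty$, and such that $D^2\varphi(h)\neq0$;
\item $S_2$ is the rest.
\end{itemize}
The elements of the countable set $\cV=\nabla\varphi(S_0)$ are called \emph{vertices}.

\begin{defn}
The set $K$ is \emph{piecewise smooth} if $S_2$ is covered by countably many smooth submanifolds of $\R^m$, each contained in $S$ and of codimension at least two in $\R^m$.
\end{defn}

Polytopes and $\ell^p$ balls are piecewise smooth. So is every semialgebraic or subanalytic $K$, since $S_2$ then lies in a subanalytic subset of $S$ of dimension at most $m-2$.

Let $\cA$ be the Fr\'echet space of smooth fields of linear maps $A(x):\R^m\to T_xM$. Let $\cA_K$ be the open subset of those $A$ for which $0$ is interior to $A(x)K$ for all $x$. Each $A\in\cA_K$ defines the Finsler metric with unit balls $A(x)K$, which need not be symmetric. When $K$ is the simplex spanned by the canonical basis, we obtain the \emph{crystalline} metrics, whose unit balls are
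$$\operatorname{conv}\{X_1(x),\dots,X_m(x)\}$$
for arbitrary smooth vector fields $X_i$. When $m=n$, we obtain a fixed norm read in a moving frame.

For $v\in\R^m$, write $X_v(x)=A(x)v$. A \emph{trajectory} is a solution of $\dot\gamma=X_{v(t)}(\gamma)$ with a measurable \emph{control} $v(t)\in K$. The Finsler distance $c(x,y)$ is the least time in which a trajectory goes from $x$ to $y$. This least time is attained, because $K$ is compact and convex. The cost $c$ satisfies the triangle inequality and is comparable to a Riemannian distance.

\begin{thm}\label{main}
Let $K$ be piecewise smooth. There is a residual set $\cG\subset\cA_K$ with the following property. If $A\in\cG$, if $\mu_0$ is an absolutely continuous probability measure on $M$, and if $\mu_1$ is any probability measure on $M$, then there is an optimal map from $\mu_0$ to $\mu_1$ for the cost $c$.

The complement of $\cG$ has infinite codimension: for each compact manifold $\Lambda$, the smooth families $(A_\lambda)_{\lambda\in\Lambda}$ contained in $\cG$ are residual among all smooth families in $\cA_K$.
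\end{thm}

\subsection{Calibrated curves at almost every point}
A function $u:M\to\R$ is a \emph{subsolution} if $u(y)-u(x)\leq c(x,y)$ for all $x$ and $y$. A trajectory $\gamma:[0,T]\to M$, with $T>0$, is \emph{calibrated} if $u(\gamma(T))-u(\gamma(0))=T$.

\begin{thm}\label{germs}
Let $A\in\cG$ and let $u$ be a subsolution. For almost every point $x$ from which a calibrated curve issues:
\begin{enumerate}
\item[(i)] any two calibrated curves issuing from $x$ coincide and are smooth on some interval $[0,\ep]$;
\item[(ii)] $x$ is the final point of a calibrated curve.
\end{enumerate}
\end{thm}

This applies to $u=-c(\cdot,y)$. Thus, from almost every point, all the shortest paths to a given $y$ leave along the same smooth arc, however irregular they may become later.

\subsection{The role of genericity}
\begin{thm}\label{conf}
Let $M$ be a flat torus, let $K\subset\R^n$ be a polytope with $0$ in its interior, and let $A=\mathrm{Id}/\rho$ for a positive function $\rho$.
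\begin{enumerate}
\item[(i)] If $\rho$ is real-analytic, an optimal map exists whenever $\mu_0$ is absolutely continuous.
\item[(ii)] If $M=\R^3/20\mathbb Z^3$ and $K=[-1,1]^3$, there are smooth functions $\rho$, arbitrarily $C^\infty$-close to $1$, for which no optimal map exists between some absolutely continuous $\mu_0$ and some $\mu_1$.
\end{enumerate}
\end{thm}

Part (i) contains the periodic form of the crystalline theorem of \cite{AKP}. Part (ii), which adapts an example from the same paper, shows that Theorem \ref{main} cannot hold for all $A$. Being a generic statement, Theorem \ref{main} does not imply the theorems of \cite{BB} and \cite{CP}. We do not know whether its conclusion holds for every real-analytic $A$.

\subsection{General convention}
From now on $K$ is piecewise smooth. We fix a countable family of smooth submersions $g=(g_1,\dots,g_\kappa):W\to\R^\kappa$, with $W\subset\R^m$ open and $\kappa\geq2$, whose zero sets lie in $S$ and cover $S_2$. We shall use that
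\begin{equation}\label{normal}
g(h)=0,\quad v\in\partial\varphi(h)\quad\Longrightarrow\quad v\in\operatorname{span}\{\nabla g_1(h),\dots,\nabla g_\kappa(h)\}.
\end{equation}
Indeed, the function $h'\mapsto h'\cdot v$ is at most $1$ on $g^{-1}(0)$ and equals $1$ at $h$.

Section \ref{plans} isolates a property (F) which implies the existence of optimal maps, and this implication is proved in Section \ref{dist}. Property (F) comes from a dichotomy, set up in Section \ref{calib}. Either the Kantorovich potential is semiconvex at the origin of a calibrated curve, or the curve carries a second covector. Sections \ref{generic} and \ref{degen} show that, generically, a second covector forces the curve to be a finite concatenation of vertex arcs. Section \ref{fubini} shows that semiconvexity keeps the differential of the potential away from $S_2$ almost everywhere, and deduces (F). Theorem \ref{conf} is proved in Section \ref{last}.

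\section{Transport plans}\label{plans}
A transport plan is a measure on $M\times M$ with marginals $\mu_0$ and $\mu_1$. Given a subsolution $u$, we write
$$x\preceq y\quad\text{when}\quad u(y)-u(x)=c(x,y),$$
and denote by $R$ the compact set of such pairs. This relation is transitive by the triangle inequality. If $x\preceq y$ and $x\neq y$, then $u(x)<u(y)$ and a calibrated curve goes from $x$ to $y$. Along a calibrated curve we have $u(\gamma(t))=u(\gamma(0))+t$. Hence the curve is injective, and $\gamma(s)\preceq\gamma(t)$ for $s\leq t$.

By Kantorovich duality \cite[Theorem 5.10]{Vi}, there is a subsolution $u$ such that the plans minimizing the integral of $c$ are exactly those concentrated on $R$, and such plans exist. It is called a Kantorovich potential. To find an optimal map, it is thus enough to find a Borel map $F$ sending $\mu_0$ to $\mu_1$ with $x\preceq F(x)$ for $\mu_0$-almost every $x$.

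\begin{defn}
A subsolution has \emph{property} (F) if the following holds. Let $C\subset R$ be a compact set disjoint from the diagonal, whose first projection $E$ has positive Lebesgue measure. Then there exist $(x,y)\in C$ and $x'\in E\setminus\{x\}$ such that $x\preceq x'\preceq y$.
\end{defn}

\begin{prop}\label{reduction}
If $\mu_0$ is absolutely continuous and a Kantorovich potential has property {\rm(F)}, then an optimal map exists.
\end{prop}

No non-branching assumption is made here. The proof is in Section \ref{dist}.

\section{Kantorovich potential and calibrated curves}\label{calib}
We fix $A\in\cA_K$ and a subsolution $u$. The function $u$ is Lipschitz, hence differentiable almost everywhere.

A \emph{covector} along a trajectory is a solution of the adjoint equation, which reads $\dot p=-p\cdot DX_{v(t)}(\gamma)$ in charts. If $\Psi_t:T_{\gamma(0)}M\to T_{\gamma(t)}M$ is the linearized flow of the time-dependent field $X_{v(t)}$, then $p(t)=p(0)\circ\Psi_t^{-1}$. For covectors $p$ and $q$ at a point $x$, we always write
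$$h=A(x)^*p\in\R^m,\qquad k=A(x)^*q\in\R^m .$$

\begin{defn}
An \emph{extremal} is a trajectory, with its control $v$ and a covector $p$, such that $\varphi(h(t))=1$ for all $t$ and $h(t)\cdot v(t)=1$ for almost all $t$. It is \emph{degenerate} if it carries a non-zero covector $q$ with $k(t)\cdot v(t)=0$ for almost all $t$.
\end{defn}

Along a degenerate extremal, $p(t)$ and $q(t)$ are linearly independent for all $t$, since $p\cdot\dot\gamma=1$ and $q\cdot\dot\gamma=0$ almost everywhere.

Let $D$ be the set of points where $u$ is differentiable and is touched from below, locally, by a $C^2$ function.

\begin{lem}\label{dichotomy}
Let $\gamma:[0,T]\to M$ be a calibrated curve with control $v$, and assume that $u$ is differentiable at $x=\gamma(0)$. Then the covector with $p(0)=du_x$ makes it an extremal. If this extremal is not degenerate, then $x\in D$.
\end{lem}
\begin{proof}
For $b\in L^\infty([0,T])$ of norm less than $1$, let $\Theta(b)$ be the initial point of the solution of $\dot y=(1+b(t))X_{v(t)}(y)$ which ends at $\gamma(T)$. A change of time gives $c(\Theta(b),\gamma(T))\leq T+\int b$. Therefore
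\begin{equation}\label{inner}
u(\Theta(b))\geq u(x)-\int_0^Tb\,dt ,
\end{equation}
with equality at $b=0$. The map $\Theta$ is smooth on finite-dimensional subspaces, and
$$D\Theta(0)b=-\int_0^Tb(t)\,\Psi_t^{-1}\dot\gamma(t)\,dt .$$
Differentiating \eqref{inner} at $0$ gives $p\cdot\dot\gamma=1$, that is $h\cdot v=1$, almost everywhere.

Next fix $s\in[0,T]$ and $w\in K$. Let $x_\ep$ be the point from which the control $v|_{[0,s]}$, followed by the constant control $w$ for a time $\ep$, leads to $\gamma(s)$. Then
$$u(x_\ep)\geq u(\gamma(s))-s-\ep=u(x)-\ep,\qquad x_\ep=x-\ep\Psi_s^{-1}X_w(\gamma(s))+o(\ep).$$
It follows that $h(s)\cdot w\leq1$. So $\varphi(h)=1$ almost everywhere, and everywhere by continuity.

A non-zero covector annihilating the image of $D\Theta(0)$ makes the extremal degenerate. If there is none, the restriction of $\Theta$ to a suitable $n$-dimensional subspace is a local diffeomorphism. Then \eqref{inner} provides a smooth function touching $u$ from below at $x$.
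\end{proof}

\begin{lem}\label{bracket}
The set $D$ is Borel. Up to a null set, it is a countable union of compact sets on which $du$ is Lipschitz. Moreover, let $f_1$ and $f_2$ be smooth functions on an open subset of $T^*M$, which vanish at $(x,du_x)$ for all $x$ in a measurable set $E\subset D$. Then all their iterated Poisson brackets vanish at $(x,du_x)$ for almost every $x\in E$.
\end{lem}
\begin{proof}
For a coordinate ball $U$ in a countable basis and $j\in\mathbb N$, let $D_{U,j}$ be the Borel set of points $x\in U$ of differentiability such that
$$u(y)\geq u(x)+du_x(y-x)-j|y-x|^2\quad\text{for all }y\in U .$$
These sets have union $D$, and it is enough to work in one of them. The supremum $\tilde u$ of the right-hand sides over $x\in D_{U,j}$ is semiconvex. It is squeezed between them and $u$, so it has the same value and differential as $u$ on $D_{U,j}$. By Alexandrov's theorem \cite[Theorem 14.25]{Vi}, for almost every $x\in D_{U,j}$ there is a symmetric matrix $Q$ such that
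\begin{equation}\label{alex}
du_y=du_x+Q(y-x)+o(|y-x|)\quad\text{as }y\to x\text{ in }D_{U,j}.
\end{equation}
The set of points $x\in D_{U,j}$ such that $|du_y-du_x|\leq i|y-x|$ for all $y\in D_{U,j}$ with $|y-x|\leq1/i$ therefore exhausts almost all of $D_{U,j}$ as $i\to\infty$. On its subsets of diameter at most $1/i$, $du$ is Lipschitz. The statement on compact sets follows by inner regularity.

At a density point of $E\cap D_{U,j}$ where \eqref{alex} holds, we have $\partial_xf_i+Q\,\partial_pf_i=0$ for $i=1,2$. Since $Q$ is symmetric,
$$\{f_1,f_2\}=\partial_pf_1\cdot\partial_xf_2-\partial_xf_1\cdot\partial_pf_2=0$$
at such a point. The higher brackets are handled by induction.
\end{proof}

\section{Generic metrics}\label{generic}
Let $\cP=T^*M\oplus T^*M$. This is a manifold of dimension $3n$, whose points are written $z=(x,p,q)$. Put $\xi(z)=(h,k)$. For $v\in\R^m$, let $\hat X_v$ be the vector field on $\cP$ made of $X_v$ and of the adjoint equations for $p$ and $q$. It is linear in $v$.

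A \emph{system} consists of an open set $O\subset\R^m\times\R^m$, an integer $d\geq1$, and smooth maps $e_1,\dots,e_d:O\to\R^m$ and $G:O\to\R^d$.

\begin{defn}\label{flat}
A \emph{flat solution} of a system is a germ at $t=0$ of a smooth curve $z(t)$ such that
$$\dot z=\hat X_{v(t)}(z),\qquad v(t)=\sum_{i=1}^d\alpha_i(t)\,e_i(\xi(z(t)))$$
for some smooth real functions $\alpha_i$, and such that:
\begin{enumerate}
\item[(i)] $p(0)$ and $q(0)$ are independent, and $X_{v(0)}(x(0))\neq0$;
\item[(ii)] the differential of $G$ at $\xi(z(0))$ maps $v(0)^\perp\times v(0)^\perp$ onto $\R^d$;
\item[(iii)] $G(\xi(z(t)))$ vanishes to infinite order at $t=0$.
\end{enumerate}
\end{defn}

The control of a flat solution need not lie in $K$. Up to a change of time it has $d-1$ free components, whereas (iii) imposes $d$ equations. This is why flat solutions are exceptional.

We need the following countable list of systems, which does not depend on $A$. In (a) and (b), $h$ ranges over the open set where $\varphi$ is smooth. In the others, $g$ belongs to our family of submersions, $h\in W$, and $i,j,l$ are any indices with $l\neq j$. All functions and gradients are evaluated at $h$.
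\begin{enumerate}
\item[(a)] $d=1$, \ $e=\nabla\varphi$, \ $G=k\cdot\nabla\varphi$.
\item[(b)] $d=1$, \ $e=\nabla\varphi$, \ $G$ is one component of $D^2\varphi\,k$.
\item[(c)] $d=\kappa-1$, \ $e=\big((k\cdot\nabla g_i)\nabla g_\beta-(k\cdot\nabla g_\beta)\nabla g_i\big)_{\beta\neq i}$, \ $G=(g_\beta)_{\beta\neq j}$.
\item[(d)] $d=\kappa$, \ $e=(\nabla g_\beta)_\beta$, \ $G=\big((g_\beta)_{\beta\neq j},\,k\cdot\nabla g_l\big)$.
\item[(e)] $d=1$, \ $e=\nabla g_j$, \ $G=g_l$.
\end{enumerate}

\begin{defn}
The set $\cG$ consists of those $A\in\cA_K$ which satisfy two conditions.
\begin{enumerate}
\item[(G1)] No system of the list has a flat solution.
\item[(G2)] For some integer $r\geq 1$, no injective degenerate extremal has a control which takes constant values $a_0,\dots,a_r\in\cV$ on $r+1$ consecutive intervals, with $a_j\neq a_{j-1}$ for all $j$.
\end{enumerate}
\end{defn}

\begin{prop}\label{residual}
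For each compact manifold $\Lambda$, possibly a point, the smooth families contained in $\cG$ are residual among the smooth families in $\cA_K$.
\end{prop}

We use a standard form of transversality.

\begin{lem}\label{transv}
Let $\mathcal E$ be a separable Fr\'echet space, and let $Y$ be a manifold of dimension less than $N$. Let $\Phi$ be a continuous map from an open subset of $\mathcal E\times Y$ to $\R^N$, with continuous directional derivatives. The set of those $A\in\mathcal E$ for which there is $y$ with $\Phi(A,y)=0$ and $\partial_A\Phi(A,y)$ onto is meagre.
\end{lem}
\begin{proof}
At such a zero $(A_0,y_0)$, choose $B_1,\dots,B_N\in\mathcal E$ whose images under $\partial_A\Phi$ form a basis. They still do so on $\mathcal W\times Y_0$, for an open neighborhood $\mathcal W$ of $A_0$ and a compact neighborhood $Y_0$ of $y_0$. The set $\mathcal Z$ of those $A\in\mathcal W$ for which $\Phi(A,\cdot)$ has a zero in $Y_0$ is closed in $\mathcal W$.

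Fix $A\in\mathcal W$. The zeros of $(s,y)\mapsto\Phi(A+\sum s_iB_i,y)$, with $s$ small and $y\in Y_0$, lie in a $C^1$ manifold of dimension $\dim Y<N$. So $A+\sum s_iB_i\notin\mathcal Z$ for almost every small $s\in\R^N$, and $\mathcal Z$ is nowhere dense. By the Lindel\"of property, countably many sets $\mathcal W\times Y_0$ cover all the zeros under consideration.
\end{proof}

\begin{proof}[Proof of Proposition \ref{residual}]
Fix $r>3n+\dim\Lambda$. We show that a failure of (G1), or of (G2) with this $r$, gives a zero, with $\partial_A\Phi$ onto, of one of countably many maps $\Phi:\cA\times Y\to\R^N$ with $N-\dim Y=r-3n$. (These maps may be defined only on open subsets.) It then suffices to apply Lemma \ref{transv} to the space of families, to the manifold $\Lambda\times Y$, and to the map $\Phi(A_\lambda,y)$.

\medskip\noindent\emph{Condition} (G1). Consider a flat solution. Some $\alpha_j(0)$ is not zero, and after a change of time we may assume that $\alpha_j\equiv1$. Let $y$ consist of the initial point $z_0$ and of the Taylor polynomials of degree $r-1$ of the other $\alpha_i$. It ranges over a manifold of dimension $3n+(d-1)r$. Given $A$ and $y$, solve the differential equation of Definition \ref{flat} and put
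$$\Phi_s(A,y)=\frac{d^s}{dt^s}\Big|_{t=0}G(\xi(z(t)))\in\R^d,\qquad 1\leq s\leq r .$$
The map $\Phi=(\Phi_1,\dots,\Phi_r)$ takes values in $\R^{dr}$. It is a smooth function of $y$ and of a finite jet of $A$, and it vanishes at our flat solution.

Work in a chart near $x_0$. Choose a function $\ell$ with $\ell(x(t))=t+O(t^2)$, which is possible by (i). Fix $s$ and a linear map $L:\R^m\to\R^n$ with $Lv(0)=0$. Replace $A$ by $A+\ep fL$, where $f$ is supported in the chart and equals $\ell^s/s!$ near $x_0$.

We compare the two differential equations along the unperturbed solution. The pair $\xi$ changes by $\ep f\,(L^*p,L^*q)=O(t^s)$, so the control changes by $O(t^s)$. The new control $v_\ep$ thus satisfies $Lv_\ep(t)=O(t)$. The other new terms are
$$\ep fLv_\ep,\qquad -\ep(p\cdot Lv_\ep)\,df,\qquad -\ep(q\cdot Lv_\ep)\,df ,$$
and they are $O(t^s)$ because $df=O(t^{s-1})$. By Gronwall's lemma, $z(t)$ changes by $O(t^{s+1})$. Consequently $\xi(z(t))$ changes by
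$$\ep\frac{t^s}{s!}(L^*p_0,L^*q_0)+O(t^{s+1}).$$
So $\Phi_1,\dots,\Phi_{s-1}$ are unchanged, and $\Phi_s$ changes by $\ep\,dG(L^*p_0,L^*q_0)$. As $p_0$ and $q_0$ are independent, $(L^*p_0,L^*q_0)$ is an arbitrary element of $v(0)^\perp\times v(0)^\perp$. By (ii) and this triangular structure, $\partial_A\Phi$ is onto.

\medskip\noindent\emph{Condition} (G2). Fix vertices $a_0,\dots,a_r$. For $y=(z_0,t_1,\dots,t_r)\in\cP\times(0,\infty)^r$, define
$$z_j=\exp(t_j\hat X_{a_{j-1}})z_{j-1},\qquad (h_j,k_j)=\xi(z_j),$$
$$\Phi_j(A,y)=\big(h_j\cdot(a_j-a_{j-1}),\;k_j\cdot(a_j-a_{j-1})\big),\qquad 1\leq j\leq r .$$
There are $3n+r$ variables and $2r$ equations. Along an extremal violating (G2), continuity gives
$$h_j\cdot a_{j-1}=h_j\cdot a_j=1,\qquad k_j\cdot a_{j-1}=k_j\cdot a_j=0 .$$
Hence $\Phi=0$, and the distinct vectors $a_{j-1}$ and $a_j$ are independent.

Replace $A$ by $A+\ep fL$, where $La_{j-1}=0$, $f(x_j)=1$, and $f$ is supported in a small chart around $x_j$. Since the curve is injective, this support can be taken disjoint from the part of the curve between $x_0$ and $x_{j-1}$. The field $X_{a_{j-1}}$ is not modified, so $z_0,\dots,z_j$ and $\Phi_1,\dots,\Phi_{j-1}$ are unchanged. The component $\Phi_j$ changes by $\ep(p_j\cdot La_j,\,q_j\cdot La_j)$, which is arbitrary. Again $\partial_A\Phi$ is onto.
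\end{proof}

\section{Degenerate extremals}\label{degen}
Condition (G1) concerns smooth controls and (G2) concerns step functions. We now show that together they govern all measurable controls.

\begin{prop}\label{bang}
Let $A\in\cG$, and let $r$ be given by {\rm(G2)}. The control of an injective degenerate extremal is almost everywhere equal to a step function with values in $\cV$ and fewer than $r$ jumps.
\end{prop}
\begin{proof}
Let $z(t)=(\gamma(t),p(t),q(t))$, $t\in[0,T]$, be the extremal with its two covectors. Let $Z$ be the compact set of times having no neighborhood on which $v$ is almost everywhere equal to a single vertex. Since $v(t)\in\partial\varphi(h(t))$ almost everywhere, we have $h(Z)\subset S_1\cup S_2$.

The control is constant on each component of the complement of $Z$, and an isolated point of $Z$ is a jump between two distinct vertices. If $Z$ is finite, (G2) gives the conclusion. If $Z$ is countably infinite, its derived set has an isolated point. On one side of that point there are infinitely many consecutive isolated points of $Z$, which contradicts (G2). It remains to exclude that $Z$ contains a non-empty perfect set $P$. Assuming that it does, we shall build a flat solution.

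\medskip\noindent\emph{Step 1: tangent controls.} Given $t\in P$, choose $t_i\to t$ in $P\setminus\{t\}$ such that the averages of $v$ between $t$ and $t_i$ converge to some $v_t\in K$. By continuity of $h$ and $k$, and linearity of $\hat X_v$ in $v$,
\begin{equation}\label{tangent}
h(t)\cdot v_t=1,\qquad k(t)\cdot v_t=0,\qquad \frac{z(t_i)-z(t)}{t_i-t}\longrightarrow\hat X_{v_t}(z(t)).
\end{equation}
In particular $v_t\in\partial\varphi(h(t))$.

\medskip\noindent\emph{Step 2: choice of a system.} The set $S_1$ is open in $S$. If it does not meet $h(P)$, then by Baire's theorem some non-empty relatively open subset of $P$ is mapped by $h$ into one of the sets $g^{-1}(0)$, which are $\sigma$-compact. So, after replacing $P$ by a non-empty relatively open subset, one of the following holds on the whole of $P$:
\begin{enumerate}
\item[(a)] $h\in S_1$ and $D^2\varphi(h)k\neq0$;
\item[(b)] $h\in S_1$ and $D^2\varphi(h)k=0$;
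\item[(c)] $g(h)=0$ and $k\cdot\nabla g_i(h)\neq0$, for a fixed $g$ and a fixed $i$;
\item[(d)] $g(h)=0$ and $k\cdot\nabla g_\beta(h)=0$ for all $\beta$, for a fixed $g$.
\end{enumerate}
Consider the systems of the list with the same letter (and the same $g$ and $i$). They share the same $e_1,\dots,e_d$. By \eqref{normal} and \eqref{tangent}, for each $t\in P$, the vector $v_t$ is a linear combination of these at $\xi(z(t))$, and all the corresponding maps $G$ vanish at $\xi(z(t))$.

Moreover, for each $t\in P$, one of these maps $G$ sends $v_t^\perp\times v_t^\perp$ onto $\R^d$ by its differential. Let us check this.

In cases (a) and (b), the range of $D^2\varphi(h)$ is orthogonal to $h$ by homogeneity. Since $h\cdot v_t=1$, no non-zero vector of this range is a multiple of $v_t$. In case (a) we apply this to $\partial_hG=D^2\varphi(h)k$. In case (b) we apply it to $\partial_kG$, which can be chosen to be a non-zero column of $D^2\varphi(h)$.

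In cases (c) and (d), choose $j$ such that the coefficient of $\nabla g_j$ in $v_t$ is not zero. The $\nabla g_\beta$ with $\beta\neq j$ then define independent linear forms on $v_t^\perp$. This settles (c). In case (d), only the last component of $G$ depends on $k$, and its gradient in $k$ is $\nabla g_l$, which does not vanish on $v_t^\perp$.

\medskip\noindent\emph{Step 3: a smooth vector field tangent to $z(P)$.} For $t\in P$, let $I_t$ be the set of germs at $z(t)$ of smooth functions $f$ on $\cP$ such that $f(z(s))=0$ for all $s\in P$ close to $t$. For $\alpha\in\R^d$, consider the smooth vector field
$$V_\alpha(z)=\hat X_{w}(z),\qquad w=\sum_i\alpha_ie_i(\xi(z)),$$
and define the linear space
$$C_t=\{\alpha\in\R^d:\ (V_\alpha f)(z(t))=0\text{ for all }f\in I_t\}.$$
By \eqref{tangent}, $C_t$ contains a non-zero vector $\alpha^t$ for which $w=v_t$ at $z(t)$.

Choose $t_0\in P$ at which the dimension $\delta\geq1$ of $C_t$ is minimal. There are $f_1,\dots,f_{d-\delta}\in I_{t_0}$ such that the linear forms $\alpha\mapsto(V_\alpha f_i)(z)$ are independent at $z=z(t_0)$. For $z$ near $z(t_0)$, their common kernel is a smooth vector bundle of rank $\delta$. For $t\in P$ near $t_0$, its fibre at $z(t)$ contains $C_t$, hence equals $C_t$ by minimality.

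Let $\alpha(z)$ be a smooth section of this bundle with $\alpha(z(t_0))=\alpha^{t_0}$, and put $V(z)=V_{\alpha(z)}(z)$. If $f\in I_{t_0}$, then $f\in I_t$ for $t\in P$ near $t_0$, so that $(Vf)(z(t))=0$ for these $t$. In other words, $V$ maps $I_{t_0}$ into itself.

Take the map $G$ given by Step 2 at $t_0$. Since $G\circ\xi$ has its components in $I_{t_0}$, all its iterated derivatives along $V$ vanish at $z(t_0)$. The integral curve of $V$ through $z(t_0)$ therefore satisfies (ii) and (iii) of Definition \ref{flat}. It satisfies (i) because $p(t_0)\cdot X_{v_{t_0}}=1$ and the two covectors are independent. This contradicts (G1).
\end{proof}

\section{Fubini Theorem}\label{fubini}
In this section $u$ is a subsolution, and $h(x)=A(x)^*du_x$ at its points of differentiability.

\begin{lem}\label{avoid}
If $A\in\cG$, the set $\{x\in D: h(x)\in S_2\}$ is null.
\end{lem}
\begin{proof}
Otherwise, for some $g$ of our family, we have $g(h(x))=0$ on a subset of $D$ of positive measure. Put $f_\beta(x,p)=g_\beta(A(x)^*p)$. By Lemma \ref{bracket}, there is a point $x$ of this subset such that all iterated brackets of any two of the $f_\beta$ vanish at $(x,du_x)$.

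Any $v\in\partial\varphi(h(x))$ satisfies $h(x)\cdot v=1$. So, by \eqref{normal}, there is $j$ with $h(x)\cdot\nabla g_j(h(x))\neq0$. The Hamiltonian equations of $f_j$ are those of a curve and of its covector for the control $v=\nabla g_j(h)$. Solve them from $(x,du_x)$, and transport along the solution a covector $q$ independent of $du_x$.

For $l\neq j$, the derivatives of $f_l$ along this solution are iterated brackets, so they all vanish at time $0$. We have $du_x\cdot X_{v(0)}\neq0$ by the choice of $j$, and $\nabla g_l$ is not a multiple of $v(0)=\nabla g_j$. We have obtained a flat solution of a system of type (e), against (G1).
\end{proof}

The Hamiltonian $H(x,p)=\varphi(A(x)^*p)$ is smooth near the points where $A(x)^*p\in S_0\cup S_1$. As long as an extremal stays in the open set where $\varphi$ is smooth at $h$, its control is $\nabla\varphi(h)$, so it is an orbit of the Hamiltonian flow of $H$.

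\begin{lem}\label{meet}
Let $E\subset\R^n$ be a compact set of positive measure. Let $\psi_t:E\to\R^n$ be maps such that $\psi_t-\mathrm{Id}$ tends to $0$, uniformly and in Lipschitz seminorm, as $t\to0$. Then $\psi_t(E)$ meets $E$ for all small $t$.
\end{lem}
\begin{proof}
The set $\psi_t(E)$ has measure at least $(1-o(1))|E|$. Both sets lie in a neighborhood of $E$ of measure $|E|+o(1)$.
\end{proof}

\begin{lem}\label{vertex}
Let $A\in\cA_K$, and let $C$ and $E$ be as in property {\rm(F)}. Assume that, for a set of points $x\in E$ of positive outer measure, there are $y$ with $(x,y)\in C$ and a calibrated curve from $x$ to $y$ whose control is initially equal to a vertex. Then the conclusion of {\rm(F)} holds for $C$.
\end{lem}
\begin{proof}
For $a\in\cV$ and $j\geq1$, let $E_{a,j}$ be the set of those $x\in E$ such that $t\mapsto\exp(tX_a)x$ is calibrated on $[0,1/j]$, and such that $\exp(X_a/j)x\preceq y$ for some $y$ with $(x,y)\in C$. These sets are compact, and one of them has positive measure. Apply Lemma \ref{meet} to a piece of it contained in a chart, with $\psi_t=\exp(tX_a)$. We obtain $x\in E_{a,j}$ and $t\in(0,1/j]$ such that $x'=\psi_t(x)\in E$. Then $x'\neq x$ and $x\preceq x'\preceq y$.
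\end{proof}

\begin{prop}\label{propF}
If $A\in\cG$, every subsolution has property {\rm(F)}.
\end{prop}
\begin{proof}
Let $C$ and $E$ be given, and assume that Lemma \ref{vertex} does not apply. For $x\in E$, choose $y$ with $(x,y)\in C$ and a calibrated curve from $x$ to $y$. For almost every $x\in E$, this curve is an extremal by Lemma \ref{dichotomy}, and it is not degenerate by Proposition \ref{bang}. So almost every $x\in E$ belongs to $D$ and satisfies $h(x)\in S$. By Lemma \ref{avoid}, almost every $x\in E$ satisfies $h(x)\in S_0\cup S_1$.

By Lemma \ref{bracket}, there is a compact set $E'\subset E$ of positive measure on which $du$ is Lipschitz and $h(x)\in S_0\cup S_1$. We may take it so small that the graph of $du$ over $E'$ lies in a closed coordinate ball of $T^*M$ near which $\varphi$ is smooth at $A(x)^*p$. For small $t>0$, let $\psi_t(x)$ be the projection to $M$ of the image of $(x,du_x)$ under the time $t$ flow of $H$. These maps satisfy the hypothesis of Lemma \ref{meet} on $E'$.

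We thus find $x\in E'$ and $0<t<\min_Cc$ such that $x'=\psi_t(x)\in E'$, with $t$ as small as we wish. Take $y$ with $(x,y)\in C$. Every calibrated curve from $x$ to $y$ lifts to an extremal starting at $(x,du_x)$, hence passes through $x'$ at time $t$. So $x'\neq x$ and $x\preceq x'\preceq y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{germs}]
We only need to consider points of differentiability. At almost every $x\in D$ from which a calibrated curve issues, we have $h(x)\in S_0\cup S_1$. All calibrated curves from $x$ then follow the flow of $H$ for a short time, which gives (i).

If $x\notin D$, all calibrated curves from $x$ are degenerate, so they begin with vertex arcs. If (i) failed on a set of positive outer measure, there would be two vertices $a\neq a'$, a number $\ep>0$, and a Borel set $E$ of positive measure with the following properties. It consists of points of differentiability outside $D$, and the orbits of $X_a$ and $X_{a'}$ from each of its points are calibrated on $[0,\ep]$.

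Apply alternately the maps $\exp(tX_a)$ and $\exp(tX_{a'})$. For small $t$, the first $r$ compositions are $C^1$-close to the identity, so some $x\in E$ has its first $r$ images in $E$. By concatenation we get a calibrated curve from $x$ whose control has $r$ jumps. It is degenerate because $x\notin D$, and this contradicts Proposition \ref{bang}.

The set where (ii) fails is a difference of two $\sigma$-compact sets. If it had positive measure, it would contain a compact set $E$ of positive measure which is the projection of
$$C=\{(x,y)\in R: x\in E,\ c(x,y)\geq\ep\}$$
for some $\ep>0$. Property (F) would then give a point $x'\in E$ which is the final point of a calibrated curve, a contradiction.
\end{proof}

\section{The distinguished transport plan}\label{dist}
We prove Proposition \ref{reduction}. Together with Propositions \ref{residual} and \ref{propF}, it gives Theorem \ref{main}.

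Let $u$ have property (F). We use the following result \cite[Theorem 1]{BGMS}. On Polish spaces, if a plan is optimal and has finite total cost for a Borel cost $\zeta$ with values in $[0,\infty]$, then it is concentrated on a Borel $\zeta$-cyclically monotone set.

\begin{lem}\label{separate}
Let $\nu_0$ and $\nu_1$ be the marginals of a finite measure concentrated on $R$, with $\nu_0$ absolutely continuous. Let $b:M\to\R$ be bounded and Borel. There is a measure $\mu$ on $R$, with marginals $\nu_0$ and $\nu_1$, such that for each $\beta\in\R$ the restrictions of $\mu$ to
$$\{b(y)>\beta,\ y\neq x\}\qquad\text{and}\qquad\{b(y)<\beta\}$$
have mutually singular first marginals.
\end{lem}
\begin{proof}
The measures on $R$ with these marginals form a non-empty weakly compact set. The functional
$$\mu\longmapsto-\int u(x)b(y)\,d\mu$$
is continuous on it, as one sees by approximating $b$ in $L^1(\nu_1)$ by continuous functions. Let $\mu$ be a minimizer. It is optimal for the non-negative cost equal to $\mathrm{const}-u(x)b(y)$ on $R$ and to $+\infty$ elsewhere. So it is concentrated on a Borel set $\Gamma\subset R$ such that
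\begin{equation}\label{mono}
(u(x')-u(x))(b(y')-b(y))\geq0
\end{equation}
whenever $(x,y)\in\Gamma$, $(x',y')\in\Gamma$, $x\preceq y'$ and $x'\preceq y$.

Suppose that the two marginals are not mutually singular. By inner regularity, there are compact sets
$$C_1\subset\Gamma\cap\{b(y)>\beta,\ y\neq x\},\qquad C_2\subset\Gamma\cap\{b(y)<\beta\},$$
whose first projections meet in a set $E$ of positive $\nu_0$-measure, hence of positive Lebesgue measure. Property (F), applied to $C_1\cap(E\times M)$, gives $(x,y)\in C_1$ and $x'\in E\setminus\{x\}$ with $x\preceq x'\preceq y$.

Choose $y'$ with $(x',y')\in C_2$. By transitivity $x\preceq y'$, so \eqref{mono} applies. But $u(x')>u(x)$ and $b(y')<\beta<b(y)$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reduction}]
We apply the lemma twice. The first application separates the mass which stays in place from the mass which moves. The second one deals with branching.

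Take first $b=u$, with the marginals $\mu_0$ and $\mu_1$. This amounts to minimizing $\int c^2d\mu$ among optimal plans, as in \cite{BB}. The part of $\mu$ on $\{u(y)>\beta,\ y=x\}$ has its first marginal on $\{u>\beta\}$. The part on $\{u(y)<\beta\}$ has its first marginal on $\{u<\beta\}$. Together with the lemma, this shows that the restrictions of $\mu$ to $\{u(y)>\beta\}$ and $\{u(y)<\beta\}$ have mutually singular first marginals.

Disintegrate $\mu$ with respect to $x$, and let $\beta$ range over the rationals. We see that $u$ is almost everywhere constant for almost every conditional measure. So there is a Borel function $\theta\geq u$ such that $u(y)=\theta(x)$ for $\mu$-almost every $(x,y)$.

Above $M_0=\{\theta=u\}$, the plan $\mu$ is concentrated on the diagonal. Divide the complement of $M_0$ into countably many Borel sets $M_i$, on each of which $u<\beta_i<\theta$ for some rational $\beta_i$. Let $\nu_0^i$ and $\nu_1^i$ be the marginals of the restriction of $\mu$ to $M_i\times M$. They are concentrated on $\{u<\beta_i\}$ and $\{u>\beta_i\}$ respectively. No measure with these marginals gives mass to the diagonal.

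Now apply the lemma to $\nu_0^i$ and $\nu_1^i$, with an \emph{injective} Borel function $b:M\to[0,1]$. The condition $y\neq x$ can be dropped, and the same argument shows that $b$ is almost everywhere constant for almost every conditional measure. As $b$ is injective, these conditional measures are Dirac masses. We obtain a Borel map $F_i$ sending $\nu_0^i$ to $\nu_1^i$, with $x\preceq F_i(x)$ almost everywhere.

The map $F$ equal to the identity on $M_0$ and to $F_i$ on $M_i$ sends $\mu_0$ to $\mu_1$. It satisfies $x\preceq F(x)$ almost everywhere, so it is optimal.
\end{proof}

\section{Conformally flat metrics}\label{last}
\begin{proof}[Proof of Theorem \ref{conf}\,(i)]
Here $\cV$ is the set of vertices of the polytope in the usual sense. Along an extremal we have $p\cdot v=\rho$, so the adjoint equation reads $\dot p=d\rho/\rho$.

For vertices $a$ and $a'$, the analytic function $x\mapsto d\rho_x(a-a')$ vanishes either identically or only on a null set. Let $x$ be a point of differentiability of $u$ outside these finitely many null sets, and consider a calibrated curve $\gamma$ from $x$ to $y$. Near $t=0$, each function $p(t)\cdot(a-a')$ is constant in the first case and strictly monotone in the second. So, on some interval $(0,\ep]$, the control stays in a fixed face of $K$, and $\rho$ is invariant under translation along the differences of the vertices of this face.

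Use the time $s$ given by $ds=dt/\rho$. Any trajectory from $x$ with control in this face satisfies $\rho(\gamma(s))=\rho(x+sa)$, where $a$ is any vertex of the face. Its duration therefore depends only on the final value of $s$. The displacement $\int v\,ds$ can be achieved, with the same final value of $s$, by using the vertices of the face one after the other. This produces a calibrated curve from $x$ to $y$ which begins with a vertex arc. Lemma \ref{vertex} gives property (F), and Proposition \ref{reduction} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conf}\,(ii)]
We use the set of Nikodym type described in \cite{AKP}. It is a Borel set $N\subset[-1,1]^3$ of positive measure, with a Borel family of pairwise disjoint open segments $l_x$, $x\in N$. The segment $l_x$ contains $x$ and joins the bottom face of $[-2,2]^3$ to its top face. Let $w(x)$ be its direction, normalized by $w_3=1$, so that $w(x)\in K$.

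By Lusin's theorem, $w$ is continuous on a totally disconnected compact set $E\subset N$ of positive measure. The map $(x,t)\mapsto x+tw(x)$ is a homeomorphism from $E\times[0,1/2]$ onto a compact set $Z$. Each connected component of $Z$ is thus a segment containing exactly one point of $E$. Choose a smooth function $\rho\geq1$, as close to $1$ as we wish, which equals $1$ exactly on $Z$.

For $x,y\in Z$ we have $c(x,y)\geq y_3-x_3$. Equality holds when $x\in E$ and $y=x+tw(x)$ with $0\leq t\leq1/2$. Conversely, equality forces $\rho=1$ along a shortest path, so that $x$ and $y$ lie in the same component of $Z$.

Let $\mu_0$ be the normalized Lebesgue measure on $E$. Let $\mu$ be the plan which sends half of the mass at $x$ to $x+w(x)/4$ and the other half to $x+w(x)/2$, and let $\mu_1$ be its second marginal. The integral of $y_3-x_3$ depends only on the marginals. So $\mu$ is optimal, and every optimal plan keeps the mass within the components of $Z$. In such a plan $x$ is determined by $y$, hence $\mu$ is the only optimal plan. It is not induced by a map. Since $\mu_0$ has no atoms, the infimum of the cost over maps equals the minimum over plans \cite[Theorem 2.1]{Am}. Therefore no map is optimal.
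\end{proof}

\end{document}
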